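\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\EE{\mathbb E}
\def\ou{\overline u}
\def\ol{\overline\lambda}
\def\ot{\overline\tau_\eps}
\def\GG{\mathcal G}
\def\mm{\mathfrak m}
\def\capa{\operatorname{cap}}
\def\Var{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Random Fractional Obstacle Problems:\\ Homogenization without Moments, Fluctuations and Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We homogenize the fractional obstacle problem in randomly perforated domains with no moment condition on the holes, and we prove a central limit theorem in every dimension. For holes on a lattice we obtain a rate of convergence, which is exact when $s\le 1/2$ or $n\le 4$.
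\end{abstract}

\section{Introduction}
Let $0<s<1$ and $n>2s$. For a function $\vphi$ and a set $T_\eps\subset\RR^n$, let $u^\eps$ be the solution, vanishing at infinity, of
\begin{equation}\label{eq:1}
\left\{\begin{array}{ll}
u^\eps\ge\vphi & \text{on } T_\eps,\\[3pt]
(-\Delta)^su^\eps\ge0 & \text{in }\RR^n,\\[3pt]
(-\Delta)^su^\eps=0 & \text{outside } T_\eps\cap\{u^\eps=\vphi\}.
\end{array}\right.
\end{equation}
In the model case, $T_\eps$ is a union of balls centered on $\eps\ZZ^n$ with random radii of order
$$\ell_\eps=\eps^{\frac n{n-2s}},$$
so that each ball has capacity of order $\eps^n$. As $\eps\to0$, the function $u^\eps$ then converges to the solution of
\begin{equation}\label{eq:2}
(-\Delta)^s\ou=\alpha(\vphi-\ou)_+ .
\end{equation}

For the Laplace operator, limits of this type go back to V. Marchenko and E. Khruslov \cite{MK} and to D. Cioranescu and F. Murat \cite{CiM}. L. Caffarelli and A. Mellet treated holes of random shape, for $s=1$ in \cite{CM1} and for $s<1$ in \cite{CM}. In \cite{CM} the holes lie within distance $M\ell_\eps$ of the points of $\eps\ZZ^n$, and their capacities are $\eps^n\gamma_k$, with $\gamma$ bounded, stationary and ergodic. M. Focardi \cite{F1} showed that $\alpha$ is the mean of $\gamma$, and went on to well separated aperiodic holes \cite{F2}.

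A. Giunti, R. H\"ofer and J. Vel\'azquez \cite{GHV} allowed overlapping balls when $s=1$, and N. Sato \cite{Sa} extended their theorem to general shapes. For $s<1$, the most general result we know is that of F. Deangelis, M. Focardi and C. Zeppieri \cite{DFZ}. It deals with the constraint $u=0$ on holes generated by a stationary point process, and it covers nonlinear energies, which we do not consider. These three papers assume a moment of order $n-2s$ for the radii of the holes, or of balls containing them.

The quantitative results we know of concern linear Dirichlet problems for local operators, with spherical holes. A. Giunti \cite{G} obtained rates of convergence. Gaussian fluctuations in dimension three were found by R. Figari, E. Orlandi and S. Teta \cite{FOT}, S. Ozawa \cite{O}, and R. H\"ofer and J. Jansen \cite{HJ}. Recently M. Biskup and R. Fukushima \cite{BF} have treated the fluctuations of Dirichlet eigenvalues in dimensions $n\ge2$.

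\medskip
This paper improves the main theorem of \cite{CM} in three ways.
\begin{enumerate}
\item Homogenization holds for any stationary ergodic family of centers and capacities, with no moment condition on the capacities or on the diameters. In a bounded region, it is enough that most holes lie within $o(\eps)$ of their centers. The coefficient $\alpha$ may be infinite (Theorem \ref{thm:1}).
\item If distinct cells are independent and their capacities have a second moment, then $\eps^{-n/2}(u^\eps-\EE u^\eps)$ has an explicit Gaussian limit. This holds for all $n>2s$, for arbitrary shapes, and for generic $\vphi$ (Theorem \ref{thm:2}).
\item In the geometry of \cite{CM}, with independent capacities, we bound $u^\eps-\ou$ from above and below. The bounds match when $s\le1/2$ or $n\le4$. We also compute the deterministic correction of order $\eps^{2s}$ (Theorem \ref{thm:3}).
\end{enumerate}

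\subsection{The case of a membrane}
For $n=2$ and $s=1/2$, problem \eqref{eq:1} is the model of a semipermeable membrane with channels $T_\eps$ that motivates \cite{CM}, and $\alpha$ is the effective permeability. For channels on a lattice, we find that the mean $L^1$ error has exactly the order $\eps|\log\eps|^{1/2}$. Smooth averages of the error have order $\eps$ and are asymptotically Gaussian. Their mean corresponds to replacing $\alpha$ by $\alpha+0.62\ldots\alpha^2\eps$.

\subsection{Extension and variational formulation}
Let $H=\dot H^s(\RR^n)$, with $\|v\|^2=\langle v,v\rangle=\int v(-\Delta)^sv$. Its elements are always taken quasi-continuous, and
$$\capa(S)=\inf\{\|v\|^2\,;\ v\in H,\ v\ge1\text{ quasi everywhere (q.e.) on }S\}.$$
We write $G(x)=c_{n,s}|x|^{2s-n}$ for the fundamental solution of $(-\Delta)^s$, and $G\mu=G*\mu$.

Let $D$ be relatively open in $\RR^{n+1}_+=\{(x,y)\,;\,y\ge0\}$, and let $\Sigma=D\cap\{y=0\}$. We denote by $H(D)$ the completion of $C_c^\infty(D)$ for
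$$\|v\|^2=\kappa_s\int_Dy^{a}|\nabla v|^2\,dx\,dy,\qquad a=1-2s.$$
By \cite{CS}, we can choose $\kappa_s$ so that the trace on $\{y=0\}$ is a contraction into $H$, and the extension of least energy is a linear isometry from $H$ into $H(\RR^{n+1}_+)$. The latter space embeds compactly in $L^2_{\rm loc}(\RR^{n+1}_+,y^a)$; see \cite{FKS} for these weighted spaces. We use the same letter for a function and its trace. As in \cite{CM}, we let $u^\eps$ be the solution of
\begin{equation}\label{eq:min}
\min\{\|v\|^2\,;\ v\in H(D),\ v\ge\vphi\text{ q.e. on }T_\eps\cap\Sigma\}.
\end{equation}
For $D=\RR^{n+1}_+$, the trace of $u^\eps$ solves \eqref{eq:1}.

\section{Assumptions and main results}
\subsection{The set $T_\eps$}
We are given a random locally finite family of distinct centers $x_i\in\RR^n$ and, for each $\eps$, Borel sets $S^i_\eps\subset\RR^n$, called holes. The cell $k\in\ZZ^n$ is $Q_k=k+[0,1)^n$. We fix the perforated region $W$, a Borel subset of $\RR^n$ with $|\partial W|=0$, and set
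$$S_\eps(k)=\bigcup_{x_i\in Q_k}S^i_\eps,\qquad T_\eps=\bigcup_{\eps k\in W}S_\eps(k).$$

\noindent{\bf Assumption 1:} {\it We have $\capa(S^i_\eps)=\eps^n\gamma_i$, where $\gamma_i\in[0,\infty)$ does not depend on $\eps$. The marked point process $\{(x_i,\gamma_i)\}$ is stationary and ergodic under the translations of $\ZZ^n$, or under those of $\RR^n$.}

\medskip
We then define
$$\Gamma_k=\sum_{x_i\in Q_k}\gamma_i,\qquad \alpha=\EE\,\Gamma_0\in[0,\infty].$$

\noindent{\bf Assumption 2:} {\it Almost surely, for all $R,\eta>0$, only $o(\eps^{-n})$ of the cells with $|\eps k|\le R$ contain a center $x_i$ such that $S^i_\eps\not\subset B_{\eta\eps}(\eps x_i)$. If $W$ is unbounded, we also require $S^i_\eps\subset B_1(\eps x_i)$ for all $i$ when $\eps$ is small.}

\medskip
When $W$ is bounded, the exceptional holes may have any diameter and any position. Both assumptions then hold for $S^i_\eps=\eps x_i+\ell_\eps K_i$, where $\{(x_i,K_i)\}$ is an arbitrary stationary ergodic process with compact marks. Indeed, the density of the cells with some $K_i\not\subset B_L$ tends to zero as $L\to\infty$. The setting of \cite{CM} is also included, with $x_k=k$ and $W=\RR^n$.

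\subsection{Main results}
\begin{theorem}\label{thm:1}
Let Assumptions {\bf 1} and {\bf 2} hold, and let $\vphi$ be continuous on $\Sigma$. If $\alpha=\infty$, suppose that $\Sigma\subset W$. Almost surely, if the solutions $u^\eps$ of \eqref{eq:min} exist and remain bounded in $H(D)$ as $\eps\to0$, then they converge weakly to the unique minimizer $\ou\in H(D)$ of
$$J(v)=\|v\|^2+\alpha\int_{\Sigma\cap W}(\vphi-v)_+^2\,dx .$$
When $\alpha=\infty$, the second term stands for the constraint $v\ge\vphi$ on $\Sigma$, and the convergence is strong.
\end{theorem}

Boundedness is of course necessary for weak convergence. It holds whenever $\vphi$ lies below the trace of an element of $H(D)$.

In the remaining statements $D=\RR^{n+1}_+$, $W$ is bounded, $\vphi$ is bounded and continuous, $\alpha<\infty$, and the holes are random compact sets. Then $\|u^\eps\|^2\le\|\vphi\|_\infty^2\capa(T_\eps)$ is almost surely bounded, so Theorem \ref{thm:1} applies. We write
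$$g=\vphi-\ou,\qquad\psi=g_+,\qquad P=W\cap\{g>0\}.$$
Thus $\ou=\alpha G(1_W\psi)$ is nonnegative, $\psi$ is bounded, and $\ou$ is continuous. For $f\in C_c^\infty(\RR^n)$, let $z\in H$ solve the linearized equation
\begin{equation}\label{eq:z}
(-\Delta)^sz+\alpha1_Pz=f .
\end{equation}
With $F=Gf$, this reads $z=F-\alpha G(1_Pz)$. If $f\ge0$, then $0\le z\le F$ by the maximum principle. It follows that $z$ is always bounded and H\"older continuous.

\medskip
\noindent{\bf Assumption 3:} {\it For each $\eps$, the pairs $(\Gamma_k,S_\eps(k))$, $k\in\ZZ^n$, are independent, and $\EE\,\Gamma_0^2<\infty$.}

\medskip
This covers independent holes on a lattice, as well as Poisson centers with independent marks.

\begin{theorem}\label{thm:2}
Let Assumptions {\bf 1}--{\bf 3} hold, and suppose that
\begin{equation}\label{eq:N}
|W\cap\{g=0\}|=0 .
\end{equation}
Then for every $f\in C^\infty_c(\RR^n)$,
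$$\eps^{-n/2}\int(u^\eps-\EE u^\eps)f\,dx-\eps^{n/2}\sum_{\eps k\in W}(\Gamma_k-\alpha)(\psi z)(\eps k)\longrightarrow0$$
in mean square. In particular, the first term converges in law to a centered Gaussian of variance
$$V(f)=\Var(\Gamma_0)\int_W\psi^2z^2\,dx .$$
\end{theorem}

For the comparison of $u^\eps$ with $\ou$, we return to the geometry of \cite{CM}.

\medskip
\noindent{\bf Assumption 4:} {\it The centers are the points of $\ZZ^n$, and $S_\eps(k)\subset B_{M\ell_\eps}(\eps k)$. The $\gamma_k$ are independent, identically distributed, bounded by $\overline\gamma$ and not constant. The function $\vphi$ has finite $C^{1,1}(\RR^n)$ norm, $\{\vphi>0\}$ is not empty, and $W$ is an open ball containing its closure.}

\medskip
Since $u^\eps\ge0$, taking $W=\RR^n$ here would give the same solution for small $\eps$. We introduce
$$\|v\|_{*}=\int\frac{|v(x)|\,dx}{(1+|x|)^{n+2s}},\qquad
\tau_\eps=\begin{cases}\eps^{n/2}&\text{if }n<4s,\\ \eps^{n/2}|\log\eps|^{1/2}&\text{if }n=4s,\\ \eps^{2s}&\text{if }n>4s.\end{cases}$$
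We also set $\mm=c_{n,s}Z_n(n-2s)$, where $Z_n$ is the Epstein zeta function, that is, the analytic continuation of $t\mapsto\sum_{j\in\ZZ^n\setminus\{0\}}|j|^{-t}$.

\begin{theorem}\label{thm:3}
Under Assumptions {\bf 1} and {\bf 4}, there are $c,C>0$ such that, for small $\eps$,
\begin{equation}\label{eq:rate}
c\,\tau_\eps\le\EE\|u^\eps-\ou\|_*\le C(\tau_\eps+\ell_\eps).
\end{equation}
If moreover
\begin{equation}\label{eq:N2}
|W\cap\{|g|\le\delta\}|=O(\delta)\quad\text{as }\delta\to0,
\end{equation}
then for every $f\in C_c^\infty(\RR^n)$,
\begin{equation}\label{eq:bias}
\EE\int(u^\eps-\ou)f\,dx=\eps^{2s}\,b(f)+o(\eps^{2s}+\eps^{n/2})+O(\ell_\eps),\qquad b(f)=-\mm\,\alpha^2\!\int\psi z\,dx .
\end{equation}
\end{theorem}

We have $\ell_\eps=o(\eps^{2s})$ when $2s(n-2s)<n$, and in particular when $s\le1/2$ or $n\le4$. The rate is then exactly $\tau_\eps$. We do not claim that the term $\ell_\eps$ is optimal in the other cases. Theorems \ref{thm:2} and \ref{thm:3} together give:

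\begin{corollary}
Let Assumptions {\bf 1}--{\bf 4} and \eqref{eq:N2} hold, and let $X_\eps=\int(u^\eps-\ou)f\,dx$.
\begin{enumerate}
\item[(i)] If $n<4s$, then $\eps^{-n/2}X_\eps\to\mathcal N(0,V(f))$ in law.
\item[(ii)] If $n=4s$, then $\eps^{-n/2}X_\eps\to\mathcal N(b(f),V(f))$ in law.
\item[(iii)] If $n>4s$ and $2s(n-2s)<n$, then $\eps^{-2s}X_\eps\to b(f)$ in mean square.
\end{enumerate}
\end{corollary}

The membrane falls under (ii), with $\mm=Z_2(1)/2\pi=-0.62\ldots$

Theorem \ref{thm:2} rests on the following description of the effect of one cell, which does not require independence.

\begin{proposition}\label{prop:1}
Let Assumptions {\bf 1}, {\bf 2} and \eqref{eq:N} hold. Let $u^\eps_k$ be the solution obtained when the holes of the cell $k$ are omitted, and let $\Delta_k=\int(u^\eps-u^\eps_k)f\,dx$. Then, almost surely,
$$\sum_{\eps k\in W}\big|\Delta_k-\eps^n\Gamma_k(\psi z)(\eps k)\big|\longrightarrow0 .$$
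\end{proposition}

Deducing a central limit theorem about the mean from the effect of changing one variable is a known strategy; see \cite{BFK} for eigenvalues of random Schr\"odinger operators, and compare \cite{BF}. The difficulty here is that the problem is nonlinear, and that omitting one hole may change the contact set inside all the others. We trap $\Delta_k$ between two linear problems, posed on the contact sets before and after the omission, and show that they have the same limit.

\subsection{Comments on the assumptions}
The scale $o(\eps)$ in Assumption {\bf 2} cannot be replaced by a small multiple of $\eps$. Fix $0<\eta<1$, take the centers $k$ and $k+(\eta,0,\dots,0)$, $k\in\ZZ^n$, and give both the same hole $B_{\ell_\eps}(\eps k)$. Each hole lies within $2\eta\eps$ of its center for small $\eps$. Yet Theorem \ref{thm:1}, applied to the centers $\ZZ^n$ alone, shows that the effective coefficient is $\alpha/2$.

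Conditions \eqref{eq:N} and \eqref{eq:N2} involve only the limit problem. They are generic, by the next lemma, which is proved in Appendix \ref{app:gen}.

\begin{lemma}\label{lem:gen}
The obstacle $\vphi-t$ satisfies \eqref{eq:N} for all but countably many $t\in\RR$, and \eqref{eq:N2} for almost every $t$.
\end{lemma}

\section{Proof of Theorem \ref{thm:1}}
\subsection{Notation and tools}
We use the following classical facts \cite{L,FuOT}. Capacity is subadditive, and inner regular on Borel sets. In $H$ we have $\|\max(v,w)\|^2\le\|v\|^2+\|w\|^2$.

If $\mu\ge0$ has finite energy, we call $G\mu$ a potential. It is lower semicontinuous and belongs to $H$. The measure $\mu$ does not charge sets of zero capacity, and $\langle G\mu,v\rangle=\int v\,d\mu$ for $v\in H$. An inequality between potentials that holds almost everywhere holds everywhere.

For $K$ compact and $\phi$ bounded and continuous, let $R_K\phi$ minimize $\|v\|$ among the $v\ge\phi$ q.e. on $K$. It is the smallest potential satisfying this constraint. Its measure is carried by the compact {\it contact set} $K\cap\{R_K\phi\le\phi\}$. In particular $e_K=R_K1=G\nu_K$ satisfies $e_K\le1$ and $\nu_K(K)=\|e_K\|^2=\capa(K)$.

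\medskip
We record two consequences. By minimality among potentials, for $S$ compact,
\begin{equation}\label{eq:add}
R_K\phi\le R_{K\cup S}\phi\le R_K\phi+\|\phi\|_\infty e_S .
\end{equation}
Next, let $R_K\phi=G\mu$ and $U=G(1_{S^c}\mu)$. Then
\begin{equation}\label{eq:up}
\mu(S)\le\capa(S)\sup_S(\phi-U)_+\le\|\phi\|_\infty\capa(S).
\end{equation}
Indeed, if $m$ is the supremum, then $G(1_S\mu)\le m$ holds $\mu$-a.e. on $S$, and so $\mu(S)^2=\langle e_S,G(1_S\mu)\rangle^2\le\capa(S)\,m\,\mu(S)$. If $S\subset K$, integrating $G(1_S\mu)\ge\phi-U$ against $\nu_S$ gives
\begin{equation}\label{eq:low}
\mu(S)\ge\capa(S)\inf_S(\phi-U)_+ .
\end{equation}

We separate good holes from bad ones as in \cite{GHV}, using a fixed truncation parameter as in \cite{DFZ}. Let $1/r$ be a positive integer. An index $i$ is {\it regular} if $\gamma_i\le1/r$ and $|x_i-x_j|\ge4r$ for all $j\ne i$. Let $\alpha_r$ be the expected sum of the $\gamma_i$ over the regular centers in $Q_0$. It is finite, and $\alpha_r\uparrow\alpha$ as $r\to0$.

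Let $I_\eps$ be the set of indices of the holes that make up $T_\eps$. We call $i\in I_\eps$ {\it good} if it is regular and $S^i_\eps\subset B^i:=B_{r\eps}(\eps x_i)$, and {\it bad} otherwise.

\begin{lemma}\label{lem:erg}
Almost surely, for every $r$, we have $\eps^n\sum_{\rm good}\gamma_i\delta_{\eps x_i}\to\alpha_r1_Wdx$ vaguely. If $\alpha<\infty$, then also
$$\eps^n\sum_{\rm bad}\gamma_i\delta_{\eps x_i}\to(\alpha-\alpha_r)1_Wdx,\qquad\max_{|\eps k|\le R}\eps^n\Gamma_k\to0\quad\text{for all }R,$$
and
\begin{equation}\label{eq:sup}
\limsup_{\eps\to0}\ \eps^n\sum_{i\in I_\eps}\gamma_i\sup_{S^i_\eps}\chi\le\alpha\int_W\chi\,dx
\end{equation}
for every bounded continuous $\chi\ge0$, provided that $W$ or the support of $\chi$ is bounded.
\end{lemma}

\begin{proof}
By the ergodic theorem, $\eps^n\sum\gamma_i\delta_{\eps x_i}$ tends to $\alpha_rdx$ when summed over the regular indices. Summed over all indices, it tends to $\alpha\,dx$ if $\alpha<\infty$. This limit has no atoms, which gives the statement on the maximum. Restricting the sums to $I_\eps$ multiplies the limits by $1_W$, because $|\partial W|=0$. A cell contains at most $Cr^{-n}$ regular centers, so by Assumption {\bf 2} the regular indices that are bad do not contribute to the limit.

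Only centers $\eps x_i$ in a fixed bounded set contribute to \eqref{eq:sup}. In the limit, the good ones give at most $\alpha_r\int_W\chi$ and the bad ones at most $C(\alpha-\alpha_r)$. We let $r\to0$.
\end{proof}

Until Section \ref{sec:clt}, we fix a realization for which Lemma \ref{lem:erg} holds. We also fix a smooth radial function $\theta$ with $1_{B_1}\le\theta\le1_{B_2}$, and set
$$G_\rho(x)=G(x)\big(1-\theta(x/\rho)\big).$$
Narrow convergence of measures means convergence against bounded continuous functions. It implies convergence of the potentials in the sense of distributions.

\begin{lemma}\label{lem:field}
Let $\lambda_\eps\ge0$ converge narrowly to a measure $\ol$ with bounded, compactly supported density.
\begin{enumerate}
\item[(i)] We have $G\lambda_\eps\ge G\ol-o(1)$ uniformly in $\RR^n$.
\item[(ii)] Suppose that $\lambda_\eps$ is carried by the balls $B^i$ with $i$ good and $|\eps x_i|\le R$, and that $\lambda_\eps(B^i)\le C\eps^n$. Then $G(1_{(B^i)^c}\lambda_\eps)=G\ol+o(1)$ on $B^i$, uniformly over these balls.
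\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $\rho$, we have $G_\rho\lambda_\eps\to G_\rho\ol$ locally uniformly, and $0\le G\ol-G_\rho\ol\le C\rho^{2s}$. Since $G\ge G_\rho$ and $G\ol$ vanishes at infinity, (i) follows. For (ii), we have $G_\rho(1_{B^i}\lambda_\eps)\le C_\rho\eps^n$. The separation of the good centers gives, on $B^i$,
$$(G-G_\rho)(1_{(B^i)^c}\lambda_\eps)\le C\eps^n\sum_{\substack{j\ne i\ \rm good\\ \eps|x_i-x_j|\le4\rho}}(\eps|x_i-x_j|)^{2s-n}\le C_r\rho^{2s}.$$
We let $\eps\to0$ and then $\rho\to0$.
\end{proof}

\subsection{Passage to the limit}
Theorem \ref{thm:1} will follow from two matching estimates.

\begin{lemma}\label{lem:inf}
Let $b\in C_c(\RR^n)+H$ have compact support. If $p^\eps\rightharpoonup0$ in $H$ and $p^\eps\ge b$ q.e. on $T_\eps$, then $\liminf\|p^\eps\|^2\ge\alpha\int_Wb_+^2$, with the convention $\infty\cdot0=0$.
\end{lemma}

\begin{lemma}\label{lem:sup}
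Let $\alpha<\infty$ and $b\in C_c(\RR^n)$. There exist $w^\eps\rightharpoonup0$ in $H$ such that $w^\eps\ge b$ q.e. on $T_\eps$ and $\limsup\|w^\eps\|^2\le\alpha\int_Wb_+^2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $u^\eps\rightharpoonup u$ along a sequence. Take $\chi\in C^\infty_c(D)$ with $0\le\chi\le1$, and put $p^\eps=\chi(u^\eps-u)$. Lemma \ref{lem:inf}, applied to the traces, gives
\begin{equation}\label{eq:p}
\liminf\|p^\eps\|^2\ge\alpha\int_W\chi^2(\vphi-u)_+^2\,dx .
\end{equation}
If $\alpha=\infty$, it follows that $u\ge\vphi$ almost everywhere on the open set $\Sigma$, hence quasi everywhere. Every $v\in H(D)$ with this property is admissible in \eqref{eq:min}, so $\|u\|\le\limsup\|u^\eps\|\le\|v\|$. Thus $u=\ou$, and the choice $v=u$ gives strong convergence.

Now let $\alpha<\infty$ and $v\in C_c^\infty(D)$. Let $w^\eps$ be the extension to $\RR^{n+1}_+$ of the function given by Lemma \ref{lem:sup} for $b=\chi(\vphi-v)$. Then $(1-\chi^2)u^\eps+\chi^2v+\chi w^\eps$ is admissible. With $q^\eps=w^\eps-p^\eps\rightharpoonup0$, the variational inequality for $u^\eps$ reads
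$$\langle u^\eps,\chi^2(v-u)\rangle+\langle u^\eps,\chi q^\eps\rangle\ge0 .$$
We have $\langle u,\chi q^\eps\rangle\to0$ and, by the compact embedding,
$$\langle u^\eps-u,\chi q^\eps\rangle-\langle p^\eps,q^\eps\rangle=\kappa_s\int y^a\,\nabla\chi\cdot\big(q^\eps\nabla(u^\eps-u)-(u^\eps-u)\nabla q^\eps\big)\longrightarrow0 .$$
Since $2\langle p^\eps,q^\eps\rangle\le\|w^\eps\|^2-\|p^\eps\|^2$, Lemma \ref{lem:sup} and \eqref{eq:p} yield
$$2\langle u,\chi^2(v-u)\rangle+\alpha\int_W\chi^2\big[(\vphi-v)_+^2-(\vphi-u)_+^2\big]dx\ge0 .$$
By density, this holds for all $v\in H(D)$. Take $v=u+t\phi$, where $\phi\in H(D)$ has compact support in $D$ and $\chi=1$ on this support. Letting $t\to0^\pm$, we find
$$\langle u,\phi\rangle=\alpha\int_{\Sigma\cap W}(\vphi-u)_+\phi\,dx .$$
Applied to $|\phi|$, this gives $\alpha\int_{\Sigma\cap W}(\vphi-u)_+|\phi|\le\|u\|\|\phi\|$, so the identity extends to all $\phi\in H(D)$. By convexity, $J(v)\ge J(u)+\|v-u\|^2$ for all $v\in H(D)$.

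It remains to check that $J(u)<\infty$. Along a subsequence, $|u^\eps|\rightharpoonup|u|$. On $T_\eps$ we have $|u^\eps|-|u|\ge\chi\vphi-|u|$ q.e. The proof of Lemma \ref{lem:inf} uses the compact support of $b$ only to approximate $b_+$, so it applies to $b=\chi\vphi-|u|$. It bounds $\alpha\int_W(\chi\vphi-|u|)_+^2$ independently of $\chi$. Moreover $u^\eps\ge0$, because $|u^\eps|$ is admissible and has the same energy, and so $u\ge0$. Letting $\chi\uparrow1$ gives $J(u)<\infty$. Hence $u$ is the unique minimizer, and the whole family converges.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inf}]
For good $i$, choose a compact $K_i\subset S^i_\eps$ with $\capa(K_i)\ge(1-\eps)\eps^n\gamma_i$. For $\zeta\in C_c(\RR^n)$ with $\zeta\ge0$, the measures
$$\lambda_\eps=\sum_{\rm good}\zeta(\eps x_i)\nu_{K_i}$$
converge narrowly to $\ol=\alpha_r\zeta1_Wdx$. In their energy, we compute the diagonal terms directly and treat the others by Lemma \ref{lem:field} (ii):
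$$\|G\lambda_\eps\|^2=\sum_{\rm good}\zeta(\eps x_i)^2\capa(K_i)+\int G\ol\,d\lambda_\eps+o(1)\longrightarrow\alpha_r\int_W\zeta^2+\|G\ol\|^2 .$$
Hence $h^\eps=G\lambda_\eps-G\ol$ tends weakly to $0$ in $H$, and $\|h^\eps\|^2\to\alpha_r\int_W\zeta^2$. Moreover
$$\langle p^\eps,h^\eps\rangle=\int p^\eps d\lambda_\eps+o(1)\ge\int b\,d\lambda_\eps+o(1)\longrightarrow\alpha_r\int_Wb\,\zeta .$$
From $\|p^\eps\|^2\ge2\langle p^\eps,h^\eps\rangle-\|h^\eps\|^2$ we get $\liminf\|p^\eps\|^2\ge\alpha_r\int_W(2b\zeta-\zeta^2)$. We let $\zeta\to b_+$ in $L^2$, with supports in a fixed ball, and then $r\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sup}]
We consider only the $i\in I_\eps$ for which $S^i_\eps$ meets the support of $b$. Their centers $\eps x_i$ stay in a bounded set. Let $c_i=\sup_{S^i_\eps}b_+$, and let $e_i\ge1$ q.e. on $S^i_\eps$ with $\|e_i\|^2=\eps^n\gamma_i$. For $0<t<1$, set
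$$w^\eps=(1-t)^{-1}\max_i\ c_i(e_i-t)_+ .$$
Then $w^\eps\ge b$ q.e. on $T_\eps$, and $\|w^\eps\|^2\le(1-t)^{-2}\eps^n\sum\gamma_ic_i^2$. The Sobolev inequality gives
$$|\{w^\eps>0\}|\le C\sum_i(t^{-2}\eps^n\gamma_i)^{\frac n{n-2s}} .$$
By Lemma \ref{lem:erg}, $\sum\eps^n\gamma_i$ is bounded and $\max\eps^n\gamma_i\to0$. So the right-hand side tends to zero if $t=t_\eps\to0$ slowly enough. With this choice, \eqref{eq:sup} gives the energy bound. Being bounded in $H$ and tending to zero in measure, $w^\eps$ tends weakly to zero.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:clt}
By linearity we may assume that $f\ge0$, so that $F=Gf$ is a potential. The map $K\mapsto\int fR_K\vphi$ is increasing and continuous along decreasing sequences of compact sets. It is therefore upper semicontinuous, and the quantities below are measurable.

\subsection{Reduction to Proposition \ref{prop:1}}
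Let
$$X=\int u^\eps f\,dx-\eps^n\sum_{\eps k\in W}\Gamma_k(\psi z)(\eps k),\qquad Y_k=\eps^{-n}\Delta_k-\Gamma_k(\psi z)(\eps k).$$
By \eqref{eq:add} with $S=S_\eps(k)$,
$$0\le\Delta_k\le\|\vphi\|_\infty\int fe_S\,dx=\|\vphi\|_\infty\int F\,d\nu_S\le C\eps^n\Gamma_k ,$$
and so $|Y_k|\le C\Gamma_k$. The variable $X-\eps^nY_k$ does not depend on the cell $k$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $\Var X\le\sum_k\EE(X-X_k)^2$, whenever $X$ is a square integrable function of independent variables and $X_k$ does not depend on the $k$-th one. For every $L>0$, we thus have
$$\eps^{-n}\Var X\le\eps^n\sum_k\EE Y_k^2\le CL\;\EE\Big[\eps^n\sum_k\min(|Y_k|,CL)\Big]+C\,\EE\big[\Gamma_0^21_{\Gamma_0>L}\big].$$
The first bracket is bounded by a constant, and it tends to zero almost surely by Proposition \ref{prop:1}. Letting $\eps\to0$ and then $L\to\infty$, we get $\Var X=o(\eps^n)$. This is the first assertion of the theorem. The second follows from Lindeberg's theorem. \qed

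\subsection{The contact sets}
We again fix a realization for which Lemma \ref{lem:erg} holds. Let $K_\eps\subset T_\eps$ be compact, and let $\phi$ be bounded and continuous. By \eqref{eq:up} and \eqref{eq:sup}, the measures of $R_{K_\eps}\phi$ are tight as $\eps\to0$, and all their narrow limits are at most $\alpha\|\phi\|_\infty1_Wdx$. For such potentials, convergence in distributions is therefore equivalent to narrow convergence of the measures, and Lemma \ref{lem:field} (i) applies. We denote this convergence by an arrow.

The next lemma is a form of Tartar's method of oscillating test functions (see \cite{CiM,DG}). The solution of the obstacle problem itself serves as the test function.

\begin{lemma}\label{lem:contact}
Assume \eqref{eq:N}. If $R_{K_\eps}\vphi\to\ou$ and $A_\eps$ is its contact set, then $R_{A_\eps}F\to F-z$.
\end{lemma}

\begin{proof}
Write $R_{K_\eps}\vphi=G\mu_\eps$ and $R_{A_\eps}F=G\lambda_\eps$. Then $\mu_\eps\to\overline\mu=\alpha1_W\psi\,dx$, and along a subsequence $\lambda_\eps\to\ol\le C1_Wdx$. Both measures are carried by $A_\eps$. Quasi everywhere on $A_\eps$ we have $G\mu_\eps=\vphi$, and also $G\lambda_\eps=F$, because $F$ is a potential. For $\chi\in C^\infty_c(\RR^n)$, this gives
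$$\int\chi F\,d\mu_\eps-\int\chi\vphi\,d\lambda_\eps=\iint\big(\chi(x)-\chi(x')\big)G(x-x')\,d\mu_\eps(x)\,d\lambda_\eps(x').$$
Replacing $G$ by $G_\rho$ changes the right-hand side by at most $C\rho\int G\lambda_\eps\,d\mu_\eps\le C\rho$. The identity therefore passes to the limit, and we obtain
$$g\,\ol=(F-G\ol)\,\overline\mu=\alpha1_W\,g_+\,(F-G\ol)\,dx .$$
By \eqref{eq:N}, $\ol$ does not charge $\{g=0\}$. Hence $\ol=\alpha1_P(F-G\ol)dx$, which means that $F-G\ol$ solves \eqref{eq:z}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:1}}
Fix $r$ and put $\beta=\alpha-\alpha_r$. The constants $C$ below do not depend on $r$, while the terms $o(1)$ may. Write $u^\eps=G\mu$ and $u^\eps_k=G\mu'$, with contact sets $A$ and $A'$. Let $T'$ be the union of the holes of $T_\eps$ that belong to cells other than $k$. Let $S^g(k)$ be the union of the good holes of the cell $k$, and $E$ the union of all bad holes. Then $\capa(E)\le C\beta+o(1)$.

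The function $w=u^\eps-u^\eps_k$ is nonnegative, and $\Delta_k=\langle w,F\rangle$. For any compact $K$, with $R_KF=G\lambda$, we can therefore write
\begin{equation}\label{eq:id}
\Delta_k=\int(F-R_KF)\,d\mu-\int(F-R_KF)\,d\mu'+\int w\,d\lambda .
\end{equation}
Here $F-R_KF$ is nonnegative and vanishes q.e. on $K$.

In Steps 1 and 2 we let $k=k_\eps$ depend arbitrarily on $\eps$, so that the terms $o(1)$ are uniform in $k$. Since $\|e_{S_\eps(k)}\|^2\le\eps^n\Gamma_k\to0$, inequality \eqref{eq:add} gives $u^\eps_k\to\ou$. By Lemma \ref{lem:contact}, both $R_AF$ and $R_{A'}F$ tend to $F-z$.

\medskip
\noindent{\bf Step 1: Upper bound.} Take $K=A\cap T'$. Quasi everywhere on $K$ we have $\vphi\le u^\eps_k\le u^\eps\le\vphi$, so the last term of \eqref{eq:id} vanishes. Since $K\subset A\subset K\cup S_\eps(k)$, \eqref{eq:add} shows that $R_KF\to F-z$. Lemma \ref{lem:field} (i) then gives $F-R_KF\le z+o(1)$. As $\mu$ is carried by $K\cup S_\eps(k)$, we obtain
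\begin{equation}\label{eq:s1}
\Delta_k\le\int_{S_\eps(k)}(z+o(1))\,d\mu .
\end{equation}

\noindent{\bf Step 2: Lower bound.} Take $K=A'$. Now the second term of \eqref{eq:id} vanishes, and so
$$\Delta_k\ge\int_{S^g(k)}(F-R_{A'}F)\,d\mu .$$
Let $A''$ be the part of $A'$ lying in the good holes of the cells other than $k$. Then $A''\subset A'\subset A''\cup E$, whence
$$R_{A''}F\le R_{A'}F\le R_{A''}F+Ce_E .$$
By the first inequality, every limit of $R_{A''}F$ is at most $F-z$. The measure of $R_{A''}F$ satisfies the hypotheses of Lemma \ref{lem:field} (ii), by \eqref{eq:up}. It gives no mass to the balls $B^i$ of the good indices of the cell $k$. Hence $R_{A''}F\le F-z+o(1)$ on $S^g(k)$, and
\begin{equation}\label{eq:s2}
\Delta_k\ge\int_{S^g(k)}(z-o(1)-Ce_E)\,d\mu .
\end{equation}

We now sum over $k$. The sets $S^g(k)$ are disjoint, and
$$\int e_E\,d\mu=\int u^\eps d\nu_E\le C\capa(E),\qquad\sum_{\rm bad}\mu(S^i_\eps)\le C\beta+o(1).$$
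So \eqref{eq:s1} and \eqref{eq:s2} imply
\begin{equation}\label{eq:s3}
\sum_k\Big|\Delta_k-\int_{S^g(k)}z\,d\mu\Big|\le C\beta+o(1).
\end{equation}

\noindent{\bf Step 3: The mass of a good hole.} For good $i$, let $d_i=\mu(S^i_\eps)-\eps^n\gamma_i\psi(\eps x_i)$. Removing from $\mu$ its part on one good hole does not change its limit. By Lemma \ref{lem:field} (i) and \eqref{eq:up}, we therefore have $d_i\le o(1)\,\eps^n\gamma_i$, uniformly in $i$. On the other hand $\mu(\RR^n)\to\alpha\int_W\psi$, and so $\sum d_i\ge-C\beta-o(1)$. It follows that
$$\sum_{\rm good}|d_i|=2\sum_{\rm good}(d_i)_+-\sum_{\rm good}d_i\le C\beta+o(1).$$
Since $z$ and $\psi$ are continuous, and the bad indices contribute $C\beta+o(1)$, this gives
$$\sum_k\Big|\int_{S^g(k)}z\,d\mu-\eps^n\Gamma_k(\psi z)(\eps k)\Big|\le C\beta+o(1).$$
We combine this with \eqref{eq:s3}, and let $\eps\to0$ and then $r\to0$. \qed

\section{Proof of Theorem \ref{thm:3}}
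\subsection{A discrete problem}
As in \cite{FOT,O}, we replace the holes by point charges. Functions are identified with their values on $\eps\ZZ^n\cap W$, and products of vectors are taken componentwise. We set $\ot=\tau_\eps+\ell_\eps$ and
$$(v,w)=\eps^n\sum_kv_kw_k,\qquad|v|_2=(v,v)^{1/2},\qquad(\GG v)_k=\eps^n\sum_{j\ne k}G(\eps k-\eps j)v_j .$$
The following lemma on lattice sums is proved in Appendix \ref{app:quad}. Lattice constants like $\mm$ are familiar from formal expansions for periodic arrays \cite{Ha,BLS}.

\begin{lemma}\label{lem:quad}
Let $L_0=4\sqrt n$. The function $g$ is Lipschitz and, uniformly in $x$ and $k$:
\begin{enumerate}
\item[(i)] $(\psi,F)=\int\psi F\,dx+O(\eps^{1+s})$;
\item[(ii)] $\eps^n\sum_jG_{L_0\eps}(x-\eps j)\psi_j=G_{L_0\eps}\psi(x)+O(\eps^{2s})$;
\item[(iii)] $(\GG\psi)_k=G\psi(\eps k)+\mm\,\eps^{2s}\psi_k+o(\eps^{2s})$.
\end{enumerate}
\end{lemma}

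The symmetric matrix $\GG$ has bounded row sums, and hence bounded norm. Moreover
\begin{equation}\label{eq:pos}
(v,\GG v)\ge-C\eps^{2s}|v|_2^2 .
\end{equation}
To see this, split $G(x)=c\int_0^\infty t^{s-1-n/2}e^{-|x|^2/4t}dt$ at $t=\eps^2$. The part $t>\eps^2$ is positive definite and equals $C\eps^{2s-n}$ at the origin. The part $t<\eps^2$ has sum $C\eps^{2s-n}$ over $\eps\ZZ^n\setminus\{0\}$. Finally, for deterministic $v$ with $|v_k|\le C$, independence gives
\begin{equation}\label{eq:noise}
\EE\,|\GG((\gamma-\alpha)v)|_2^2\le C\eps^{2n}\sum_{0<|j|\le C/\eps}|\eps j|^{4s-2n}\le C\tau_\eps^2 .
\end{equation}

Write $u^\eps=G\mu$ and $p_k=\eps^{-n}\mu(S_\eps(k))$, so that $0\le p_k\le C$. If $x\in S_\eps(k)$ and $x'\in S_\eps(j)$ with $j\ne k$, then
$$|G(x-x')-G(\eps k-\eps j)|\le C\ell_\eps|\eps k-\eps j|^{2s-n-1}.$$
Inequalities \eqref{eq:up} and \eqref{eq:low} therefore give $p=\gamma\,(\vphi-\GG p)_++d$, where
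\begin{equation}\label{eq:d}
|d_k|\le C\ell_\eps\Big(1+\eps^n\sum_{0<|j|\le C/\eps}|\eps j|^{2s-n-1}\Big)\le C\ell_\eps+o(\eps^{2s}).
\end{equation}
The last step uses $\ell_\eps|\log\eps|=o(\eps)$. We introduce
$$h=p-\gamma\psi,\qquad\xi=\GG((\gamma-\alpha)\psi),\qquad m=\alpha\GG\psi-\ou,\qquad\delta=\GG p-\ou=\GG h+\xi+m .$$
Since $\vphi-\GG p=g-\delta$, we have
\begin{equation}\label{eq:h}
h=-\gamma\vartheta\delta+d,\qquad0\le\vartheta_k\le1,\qquad\vartheta_k=1_P(\eps k)\ \text{ if }|\delta_k|<|g_k| .
\end{equation}
For $h'=h-d$, it follows from \eqref{eq:pos} that
$$|h'|_2^2\le-\overline\gamma\,(h',\delta)\le C\eps^{2s}|h'|_2^2+C|h'|_2\big(|d|_2+|\xi|_2+|m|_2\big).$$
We absorb the first term and use \eqref{eq:noise}, \eqref{eq:d} and Lemma \ref{lem:quad} (iii). For small $\eps$, this gives
\begin{equation}\label{eq:L2}
\EE|h|_2^2+\EE|\delta|_2^2\le C\ot^2 .
\end{equation}

\subsection{Proof of \eqref{eq:rate}}
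\noindent{\bf Step 1: Upper bound.} If $|x-x'|\le t\le1$, then
\begin{equation}\label{eq:mod}
\|G(\cdot-x)-G(\cdot-x')\|_*\le C\Big(t^{2s}+t+t\int_t^1\rho^{2s-2}d\rho\Big).
\end{equation}
This is at most $Ct^s$. For $t=M\ell_\eps$, it is at most $C(\eps^{2s}+\ell_\eps)$. We claim that
\begin{equation}\label{eq:dec}
u^\eps-\ou=\eps^n\sum_kh_kG(\cdot-\eps k)+\Xi+\mathcal R,\qquad\|\mathcal R\|_*\le C(\eps^{2s}+\ell_\eps),
\end{equation}
where
$$\Xi=\eps^n\sum_k(\gamma_k-\alpha)\psi_k\,G_{L_0\eps}(\cdot-\eps k).$$
Indeed, we first move the mass of each hole to its center, using \eqref{eq:mod}. We then replace $G$ by $G_{L_0\eps}$ in $\eps^n\sum\gamma_k\psi_kG(\cdot-\eps k)$ and in $\ou=\alpha G\psi$, at the cost $C\|G-G_{L_0\eps}\|_{L^1}\le C\eps^{2s}$. Finally we apply Lemma \ref{lem:quad} (ii).

The first term in \eqref{eq:dec} has norm at most $C|h|_2$. As in \eqref{eq:noise}, $\EE\,\Xi(x)^2\le C\tau_\eps^2$ for all $x$. The upper bound now follows from \eqref{eq:L2}.

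\medskip
\noindent{\bf Step 2: Lower bound for $n>4s$.} Note that $\alpha>0$. Also $\psi\not\equiv0$, since otherwise $\ou=0$ and $\vphi\le0$. Take $\phi\in C^\infty_c((0,1)^n)$ with $\int\phi=1$, and let $\phi_\eps(x)=\sum_{\eps k\in W}\phi(x/\eps-k)$. This function vanishes on $T_\eps$ for small $\eps$, and
$$|(-\Delta)^s\phi_\eps(x)|\le C\eps^{-2s}\sum_{\eps k\in W}(1+|x/\eps-k|)^{-n-2s}\le C\eps^{-2s}(1+|x|)^{-n-2s}.$$
Therefore
$$C\eps^{-2s}\|u^\eps-\ou\|_*\ge\langle\ou-u^\eps,\phi_\eps\rangle=\alpha\int\psi\phi_\eps\longrightarrow\alpha\int\psi>0 .$$

\noindent{\bf Step 3: Lower bound for $n\le4s$.} In this case $\eps^{2s}+\ell_\eps=o(\tau_\eps)$. Let $B$ be a ball such that $\psi\ge c>0$ on the concentric ball of twice the radius, and let $\eta\in\RR^n\setminus\{0\}$ be small. For $x\in B$, write
$$\Xi(x+\eta)-\Xi(x)=\sum_kc_k(\gamma_k-\alpha).$$
If $2L_0\eps\le|x-\eps k|\le|\eta|/3$, then $|x+\eta-\eps k|\ge2|x-\eps k|$, and so $|c_k|\ge c\,\eps^n|x-\eps k|^{2s-n}$. For $\eps\le\eps_0(\eta)$, the variance of the sum is thus at least $c|\eta|^{4s-n}\tau_\eps^2$, with $c$ independent of $\eta$. Its fourth moment is at most $C$ times the square of its variance. By H\"older's inequality,
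$$\EE|\Xi(x+\eta)-\Xi(x)|\ge c|\eta|^{2s-n/2}\tau_\eps .$$
We take the same difference in \eqref{eq:dec}, integrate over $B$, and use \eqref{eq:mod} and \eqref{eq:L2}:
$$C\,\EE\|u^\eps-\ou\|_*\ge\big(c|\eta|^{2s-n/2}-C|\eta|^s-o(1)\big)\tau_\eps .$$
Since $2s-n/2<s$, it suffices to fix $\eta$ small enough. \qed

\subsection{Proof of \eqref{eq:bias}}
In this proof, $\simeq$ denotes equality up to $o(\eps^{2s}+\eps^{n/2})+O(\ell_\eps)$. Thus $\eps^c\ot\simeq0$ for every $c>0$. We have
$$\int(u^\eps-\ou)f\,dx=\int F\,d\mu-\alpha\int\psi F\,dx .$$
Since $F$ is Lipschitz, Lemma \ref{lem:quad} (i) gives $\EE\int(u^\eps-\ou)f\simeq\EE(h,F)$.

Next, the equation for $z$ has a discrete version. For some $c>0$,
$$F=z+\alpha\GG(1_Pz)+O(\eps^c)\quad\text{on }\eps\ZZ^n\cap W .$$
Indeed, for $\eps\le\rho\le1$, replacing $G$ by $G_\rho$ changes both $G(1_Pz)$ and $\GG(1_Pz)$ by $O(\rho^{2s})$. The function $z$ is $C^s$. By \eqref{eq:N2}, the cubes $\eps Q_k$ that meet $\partial P\subset\{g=0\}$ have total volume $O(\eps)$. The remaining Riemann sum therefore has error $O(\eps^s\rho^{2s-n-1})$, and we take for $\rho$ a small power of $\eps$. By \eqref{eq:L2}, it follows that
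\begin{equation}\label{eq:b1}
\EE(h,F)\simeq\EE(h,z)+\alpha\,\EE(\GG h,1_Pz).
\end{equation}

We now linearize \eqref{eq:h}. For $t>0$, we have
$$|\vartheta_k-1_P(\eps k)|\,|\delta_k|\le|\delta_k|1_{|g_k|\le t}+\delta_k^2/t .$$
We multiply by $\eps^n$, sum over $k$ and take expectations. By \eqref{eq:N2} and \eqref{eq:L2}, the result is at most $C\ot(t+\eps)^{1/2}+C\ot^2/t$, which is $\simeq0$ for $t=\ot^{1/2}$. Together with \eqref{eq:d}, this gives $\EE(h,z)\simeq-\EE(\gamma\delta,1_Pz)$. Moreover
$$(\gamma\delta,1_Pz)=\alpha(\GG h,1_Pz)+\big(h,\GG((\gamma-\alpha)1_Pz)\big)+(\gamma\xi,1_Pz)+(\gamma m,1_Pz).$$
The first term cancels the last term of \eqref{eq:b1}. The second has expectation $O(\ot\tau_\eps)\simeq0$, by \eqref{eq:noise} and \eqref{eq:L2}. The third has expectation zero, because $\xi_k$ is centered and independent of $\gamma_k$. Lemma \ref{lem:quad} (iii) finally gives
$$\EE(h,F)\simeq-\alpha(m,1_Pz)\simeq-\mm\,\alpha^2\eps^{2s}\int\psi z\,dx ,$$
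which is \eqref{eq:bias}. \qed

\appendix
\section{Proof of Lemma \ref{lem:quad}}\label{app:quad}
On compactly supported functions, $G$ maps $L^\infty$ into $C^\beta$ for $\beta<2s$, and $C^\beta$ into $C^{\beta+2s}$ when these exponents are not integers \cite[Section 2]{Si}. Iterating in $\ou=\alpha G(\vphi-\ou)_+$, we find that $g\in C^{1,s}$. In particular $\psi$ is Lipschitz, with compact support in $W$.

For every smooth $\kappa\ge0$, we claim that
\begin{equation}\label{eq:HH}
\Big|\eps^n\sum_j(\kappa\psi)(\eps j)-\int\kappa\psi\,dx\Big|\le C\eps^{n+1+s}\sum_{\eps j\in W}\|\kappa\|_{C^{1,s}(\eps j+[-\eps,\eps]^n)} .
\end{equation}
On a cube $Q$ of side $\eps$, the function $\kappa\psi=(\kappa g)_+$ is within $C\eps^{1+s}\|\kappa\|_{C^{1,s}(Q)}$ of the positive part of an affine function, which is convex. The mean of a convex function over $Q$ is at least its value at the center, and at most the mean of its values at the vertices. We sum the first inequality over the cubes centered on $\eps\ZZ^n$, and the second over the cubes with vertices in $\eps\ZZ^n$. Only cubes meeting the support of $\psi$ matter, and \eqref{eq:HH} follows.

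Statement (i) is \eqref{eq:HH} for $\kappa=F+\|F\|_\infty$ and for $\kappa=1$.

Next, take $\kappa=G_{L\eps}(x-\cdot)$ with $L_0\le L\le1/\eps$. The $j$-th norm in \eqref{eq:HH} vanishes if $|x-\eps j|<3L\eps/4$. Otherwise it is at most $C(1+|x-\eps j|^{s-n-1})$. Hence
\begin{equation}\label{eq:far}
\Big|\eps^n\sum_jG_{L\eps}(x-\eps j)\psi_j-G_{L\eps}\psi(x)\Big|\le C\eps^{2s}L^{s-1},
\end{equation}
which contains (ii).

For (iii), we take $x=\eps k$ in \eqref{eq:far}. In the contribution of $G-G_{L\eps}$ we freeze $\psi$ at $\eps k$. This gives
$$(\GG\psi)_k-G\psi(\eps k)=\eps^{2s}\mm_L\psi_k+O\big((L\eps)^{1+2s}\big)+O(\eps^{2s}L^{s-1}),$$
where
$$\mm_L=\sum_{j\ne0}G(j)\theta(j/L)-\int G(x)\theta(x/L)\,dx .$$
It remains to show that $\mm_L\to\mm$ as $L\to\infty$ along the powers of $2$. Let $I(t)$ be the meromorphic continuation of $\int|x|^{-t}\theta\,dx$, whose only pole is $t=n$, and let
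$$E_L(t)=\sum_{j\ne0}|j|^{-t}\theta(j/L)-L^{n-t}I(t).$$
The difference $E_{2L}(t)-E_L(t)$ is the error of the midpoint rule for the smooth function $|x|^{-t}(\theta(x/2L)-\theta(x/L))$. It is therefore $O(L^{n-2-\operatorname{Re}t})$, and $E_L$ converges locally uniformly on $\{\operatorname{Re}t>n-2,\ t\ne n\}$. The limit equals $Z_n(t)$ for $\operatorname{Re}t>n$, and hence on the whole region. Since $\mm_L=c_{n,s}E_L(n-2s)$, the proof is complete. \qed

\section{Proof of Lemma \ref{lem:gen}}\label{app:gen}
Let $g_t$ be the function $g$ associated with the obstacle $\vphi-t$. For $t<t'$, the bounded function $v=g_t-g_{t'}$ satisfies
$$v+G(qv)=t'-t$$
for some $q$ with $0\le q\le\alpha1_W$. This linear equation has at most one bounded solution, because the difference $w$ of two solutions satisfies $\int qw^2=-\|G(qw)\|^2$. Let $(X_\sigma)$ be the stable process generated by $-(-\Delta)^s$. The Feynman--Kac formula and Jensen's inequality give
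$$v(x)=(t'-t)\,\EE_x\exp\Big(-\int_0^\infty q(X_\sigma)\,d\sigma\Big)\ge(t'-t)\,e^{-Gq(x)}\ge c\,(t'-t),$$
with $c=\exp(-\alpha\|G1_W\|_\infty)$. The function $N(t)=|W\cap\{g_t>0\}|$ is therefore nonincreasing, and
$$|W\cap\{|g_t|\le\delta\}|\le N(t-2\delta/c)-N(t+2\delta/c).$$
Condition \eqref{eq:N} holds wherever $N$ is continuous, and \eqref{eq:N2} holds wherever $N$ is differentiable. \qed

\end{document}
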